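\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\GQp}{G_{\Qp}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Bp}{\mathbf{B}^+}
\newcommand{\Bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
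\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Explicit reduction via periods]{Explicit reduction modulo $p$ of
crystalline representations of slope less than $1$, via their periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Buzzard and Gee's description of the reduction
modulo $p$ of the $2$-dimensional crystalline representations of $\GQp$ of
slope strictly between $0$ and $1$, for all odd $p$ and all weights. The
answer is read off from the leading term of a crystalline period, and no
representations of $\GL_2(\Qp)$ are needed.
\end{abstract}

\maketitle

\section{Introduction}

The theorem treated here is due to Buzzard and Gee \cite{BG09,BG13}; its
history and its relevance to modular forms are explained in \cite{BG09}.
Fix an odd prime $p$, and write $v$ for the valuation on $\Qpbar$ with
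$v(p)=1$. For $k\ge2$ and $a\in\Qpbar$ with $v(a)>0$, consider the filtered
$\varphi$-module with basis $e,\varphi e$ in which
\[
 \varphi^2e-a\varphi e+p^{k-1}e=0,
\]
the filtration jumps at $0$ and $k-1$, and $e$ spans $\Fil^{k-1}$. It is
$D_{\mathrm{cris}}(V_{k,a}^*)$ for an irreducible crystalline representation
$V_{k,a}$ of $\GQp$, whose determinant is the $(k-1)$st power of the
cyclotomic character \cite[\S3.1]{Bre03}. We want to know its semisimplified
reduction $\Vbar_{k,a}$. As usual $\omega$ is the mod~$p$ cyclotomic character
and $\omega_2$ is a fundamental character of niveau~$2$. For $p+1\nmid n$,
the irreducible representation $\ind(\omega_2^n)$ is characterised by having
inertial characters $\omega_2^n,\omega_2^{pn}$ and determinant $\omega^n$.

The following statement is a reformulation of Corollary~\ref{cor:main}.

\begin{ithm}[Buzzard--Gee]\label{thm:main}
Let $0<v(a)<1$. If $k>3$, $k\equiv3\pmod{p-1}$ and
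\[
 \tau=\frac{(k-2)p-a^2}{ap(k-3)}
\]
is integral, then $\omega^{-1}\otimes\Vbar_{k,a}$ is unramified and Frobenius
acts on it with trace $\overline{\tau}$. In every other case $\Vbar_{k,a}$ is
the irreducible representation $\ind(\omega_2^t)$, where $1\le t\le p-1$ and
$t\equiv k-1\pmod{p-1}$.
\end{ithm}

Integrality of $\tau$ is the inequality $v(k-3)+1+v(a)\le v(a^2-(k-2)p)$ of
\cite{BG13}. Frobenius may be taken to be arithmetic or geometric, since the
unramified representation in question has determinant~$1$.

The original proof is in three parts: small weights
\cite[Th\'eor\`eme~3.2.1]{Ber10}, weights $k\not\equiv3\pmod{p-1}$
\cite{BG09}, and a computation with Hecke operators for the remaining weights
\cite{BG13}. It rests on the $p$-adic local Langlands correspondence
\cite{BB10}, its compatibility with reduction \cite{Ber10}, and the
classification of the irreducible mod~$p$ representations of $\GL_2(\Qp)$.
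That method has since been extended to many higher slopes; see \cite{BGV26}
and the references there, and \cite{Gha22} for a generalisation of the
exceptional case. The computations with Wach modules in \cite{BLZ04} and with
Kisin modules in \cite{BL22} avoid the correspondence, but they need the slope
to be large in terms of the weight.

Our proof uses none of these results, and treats all weights together. By its
definition, $V_{k,a}$ is a space of periods $f$ with $\varphi f=\alpha f$,
where $\alpha$ is an eigenvalue of crystalline Frobenius, and we write these
periods as series in one variable with rational exponents. The Hodge
filtration imposes a \emph{linear} condition on $f$, involving the rational
function $\sum_n n^{k-2}z^n$. Modulo the maximal ideal, this condition says
that a sum of two series (five in the exceptional case) has at worst a simple
pole. The theorem follows on comparing their leading terms.

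Several ingredients are borrowed. The ring of series is Kedlaya's extended
Robba ring, and Lemma~\ref{lem:sum} is the kind of computation with it made in
\cite[\S2]{Ked08}. The rational function was suggested by Colmez's explicit
extension classes for trianguline $(\varphi,\Gamma)$-modules \cite{Col08},
although we do not use that theory. Reading off the action of inertia from a
valuation goes back to Serre \cite[\S1]{Ser72}. Finally, the expansion about
Teichm\"uller lifts in Lemma~\ref{lem:taylor}, and the estimate for
$p^n\binom rn$ there, have counterparts in \cite[\S2]{BG13}.

\subsection{Notation}
We put $r=k-2$, and define $c$ by $1\le c\le p-1$ and $c\equiv r\pmod{p-1}$.
Square brackets denote Teichm\"uller lifts. We always assume $0<v(a)<1$, and we
choose $\alpha,\beta$ with $\alpha+\beta=a$, $\alpha\beta=p^{r+1}$ and
$v(\alpha)\le v(\beta)$. Thus
\[
 0<v(\alpha)<1.
\]
We regard $V=V_{k,a}$ as a representation over a finite extension $E/\Qp$
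containing $\alpha$ and $\beta$, with integers $\cO$, maximal ideal $\m$ and
residue field $\F$. A bar over an element denotes reduction modulo $\m$.
Tensor products of rings are over $\Zp$.

\section{Combinatorial lemmas}\label{sec:comb}

In this section we identify rational functions of $z$ with their expansions at
$z=0$. Write $\mu=z-1$, $\Phi=(z^p-1)/\mu$ and $\partial=z\,d/dz$. For $j\ge0$
put
\[
 P_j=\sum_{n\ge0}n^jz^n=\partial^j\Bigl(\frac1{1-z}\Bigr),\qquad
 T_j=\sum_{n>0,\ p\nmid n}[n]^jz^n .
\]
Then $\mu^{j+1}P_j$ and $\mu\Phi T_j$ lie in $\Zp[z]$, and the first takes the
value $\pm j!$ at $z=1$. Note that $P_1=z/\mu^2$. We set
\[
 Q=(1-r)T_c+r\,\partial T_{c-1}.
\]

\begin{lemma}\label{lem:taylor}
There is an $R\in(z^p-1)^{-3}\,\Zp[z,p/(z^p-1)]$ such that
\[
 P_r(z)-p^rP_r(z^p)=Q+r(r-1)p^2R.
\]
\end{lemma}

\begin{proof}
For $1\le i\le p-1$ let $h_i(Y)=Y^r-[i]^r-r[i]^{r-1}(Y-[i])$, and write
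$\Delta h(Y)=h(Y+p)-h(Y)$. By Newton's formula
$h(i+pm)=\sum_j\binom mj(\Delta^jh)(i)$,
\[
 P_r(z)-p^rP_r(z^p)-Q=\sum_{i}\sum_{m\ge0}h_i(i+pm)z^{i+pm}
 =\sum_{i}\sum_{j\ge0}\frac{(\Delta^jh_i)(i)\,z^{i+pj}}{(1-z^p)^{j+1}} .
\]
The last sum is finite, so it suffices to show that
$(\Delta^jh_i)(i)\in r(r-1)p^{\max(j,2)}\Zp$.

Let $n\ge2$. As $p$ is odd, $v(n!)\le(n-1)/2$, so $p^n/n!\in p^2\Zp$ and
$p^n\binom rn\in r(r-1)p^2\Zp$. Expanding $Y^r$ about $[i]$, we see that $h_i$
maps $i+p\Zp$ into $r(r-1)p^2\Zp$, which settles $j\le1$. For $j\ge2$, note
that $\Delta^2h_i=\sum_{n\ge2}(2^n-2)p^n\binom rnY^{r-n}$ lies in
$r(r-1)p^2\Zp[Y]$, and that $\Delta$ maps $\Zp[Y]$ into $p\Zp[Y]$.
\end{proof}

\begin{lemma}\label{lem:Q}\leavevmode
\begin{enumerate}
\item If $c\ge2$, then $Q\in\mu^{-c-1}\Zp[z,p/\Phi]$, and $Q\equiv P_c$ modulo
$p\Zp[z,1/(z^p-1)]$.
\item If $c=1$, then $Q=P_1(z)-rpP_1(z^p)+p(r-1)D_1$, where $\mu^2\Phi D_1$
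lies in $\Zp[z]$ and takes the value $1$ at $z=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ the series $D_j=(P_j-T_j)/p$ has coefficients in $\Zp$, so it lies
in $\mu^{-j-1}\Phi^{-1}\Zp[z]$.

(1) We have $Q=P_c-(1-r)pD_c-r\,\partial(pD_{c-1})$, and
$pD_j\in\mu^{-j-1}\Zp[z,p/\Phi]$. It remains to see that the derivation
$\mu\partial$ preserves $\Zp[z,p/\Phi]$, and indeed
$\mu\partial(p/\Phi)=z(p/\Phi)-z^p(p/\Phi)^2$.

(2) Substitute $T_1=P_1-pD_1$ and $\partial T_0=P_1(z)-pP_1(z^p)$ in the
definition of $Q$. The polynomial $p\mu^2\Phi D_1=z\Phi-\mu\cdot\mu\Phi T_1$
takes the value $p$ at $z=1$.
\end{proof}

\begin{lemma}\label{lem:ineq}
For all integers $n$ and $i\ge0$ we have $p^{-n}+cp^{n+i}\ge c+1+i(p-1)$.
\end{lemma}

\begin{proof}
Use $p^j\ge1+j(p-1)$ for $j\ge0$. Apply it to both terms if $-i\le n\le0$, to
the second alone if $n>0$, and to the first alone if $n<-i$ (recall that
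$c+1\le p$).
\end{proof}

\section{Crystalline periods: definitions and lemmas}\label{sec:periods}

Let $\cO^\flat$ be the ring of integers of the tilt $\C_p^\flat$, let
$\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\cO^\flat$, and put
$\varpi=\varepsilon-1$. Normalise the valuation $\ord$ on $\C_p^\flat$ by
$\ord\varpi=1$. From now on $z=[\varepsilon]\in\Ainf=W(\cO^\flat)$, so that
$\varphi(z)=z^p$, and $\xi=\varphi^{-1}(\Phi)$ generates the kernel of
$\theta:\Ainf\to\cO_{\C_p}$. We need two standard facts about Fontaine's rings.

\begin{enumerate}
\item[(F1)] If $b\in\Bcris$ and $\varphi^n(b)\in\BdR^+$ for all $n\ge0$, then
$\varphi^2(b)\in\Bcris^+$ \cite[Th\'eor\`eme~5.3.7]{Fon94}.
\item[(F2)] The ring $\Bp=\bigcap_{n\ge0}\varphi^n(\Bcris^+)$ is the completion
of $\Ainf[1/p]$ for the Gauss valuations
$w_s(\sum p^n[x_n])=\min_n(n+s\ord x_n)$, $s>0$ \cite[\S1.10]{FF18}.
\end{enumerate}

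Since $\theta(\Ainf)=\cO_{\C_p}$, an element of $\Bp$ killed by $\theta$ is a
limit of elements of $\xi\Ainf[1/p]$, and since the $w_s$ are valuations it
then lies in $\xi\Bp$. By induction, $\Bp\cap\Fil^j\BdR=\xi^j\Bp$ for $j\ge0$.

We now introduce the series in which periods will be expanded. Let $\sigma$ be
the Frobenius of $W(\Fpbar)$.

\begin{defn}
Let $\cR_0$ be the set of formal sums $u=\sum_{y\in\Q}u_yX^y$, with
$u_y\in W(\Fpbar)[1/p]$, such that
\begin{enumerate}
\item[(a)] the set $\{y:v(u_y)\le N\}$ is well ordered for every $N$, and
\item[(b)] $w_s(u):=\inf_y(v(u_y)+sy)>-\infty$ for all sufficiently small $s>0$.
\end{enumerate}
Let $\cR_0^+$ consist of the sums with no negative exponents. Put
$\cR=\cR_0\otimes E$ and $\cR^+=\cR_0^+\otimes E$.
\end{defn}

By (b) for $s/2$ and $2s$, we have $v(u_y)+sy\to\infty$ as $|y|\to\infty$. So
$u$ is a $w_s$-limit of series with well-ordered support, and the usual formula
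for the product makes $\cR$ a ring. It has the $E$-linear automorphism
$\varphi(u)=\sum\sigma(u_y)X^{py}$. Coefficients of elements of $\cR$ lie in
$W(\Fpbar)\otimes E$; we call those in $W(\Fpbar)\otimes\cO$ integral, and use
this lattice to extend $v$ and $w_s$. The order $\ord$ of a series is its least
exponent.

The field $\Fpbar((X^\Q))$ of series with well-ordered support is complete and
algebraically closed, while $\C_p^\flat$ is the completed algebraic closure of
$\Fpbar((\varpi))$. We may therefore fix an $\Fpbar$-linear embedding of valued
fields $\C_p^\flat\subset\Fpbar((X^\Q))$ taking $\varpi$ to $X$.

\begin{lemma}\label{lem:embed}
This embedding induces a $\varphi$-equivariant embedding of rings
$\Bp\subset\cR_0^+$, with $[\varpi]=X$. The set of $f\in\Bp\otimes E$ such that
$f_y$ is integral for all $y<c$ is $\GQp$-stable, and on this set
\[
 x(f)=\sum_{y<c}\overline{f_y}\,X^y
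\]
defines a $\GQp$-equivariant map to $(\cO^\flat/\varpi^c)\otimes\F$.
\end{lemma}

\begin{proof}
The elements of $\cR_0^+$ with integral coefficients form a $p$-adically
complete, $p$-torsion-free ring, whose reduction is the valuation ring of
$\Fpbar((X^\Q))$. So they form the Witt ring of this perfect ring, $\varphi$ is
its Frobenius, and the $X^y$ are Teichm\"uller lifts. This embeds $\Ainf[1/p]$
in $\cR_0^+$. For $b=\sum p^n[x_n]$ and $N\in\Z$ we have
\begin{equation}\label{eq:teich}
 \min_{n\le N}\ord x_n=\min\{y:v(b_y)\le N\},
\end{equation}
because each side is the largest $y$ for which $b$ is congruent to an element
of $X^y\cR_0^+$ modulo $p^{N+1}$ times the Witt ring. Hence the two definitions
of $w_s$ agree. As $\cR_0^+$ is complete for the family $(w_s)_{s>0}$, (F2)
gives the embedding of $\Bp$.

For the remaining claims, a $\Zp$-basis of $\cO$ reduces us to $E=\Qp$. The
elements with $w_1(f)>c$ form an open $\GQp$-stable subgroup on which $x$ is
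defined and zero, so we need only consider $f\in\Ainf[1/p]$. By
\eqref{eq:teich} with $N=-1$, the set in question is then
$\Ainf+[\varpi]^c\Ainf[1/p]$. Both summands are $\GQp$-stable; on the first $x$
is the natural map to $\cO^\flat/\varpi^c$, and on the second it is zero.
\end{proof}

Let $S\subset\cR^+$ be the ring of series with coefficients in $\cO$, and let
$\Lambda\subset\cR$ be the ring of sums $\sum_{i\ge0}(p/X^{p-1})^is_i$ with
$s_i\in S$. Since $z=\lim_n(1+X^{1/p^n})^{p^n}$, we have $z,z^{1/p}\in S$,
$\mu\in X+pS$ and $\Phi\in X^{p-1}+pS$. Summing geometric series gives
\begin{equation}\label{eq:Lambda}
 \mu^{-1}\in X^{-1}\Lambda,\qquad \Phi^{-1}\in X^{1-p}\Lambda,\qquad
 p/\mu\in\Lambda,\qquad p/\Phi\in\Lambda .
\end{equation}
In particular the rational functions of Section~\ref{sec:comb} define elements
of $\cR$. The next lemma is the only place where the Hodge filtration is used.

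\begin{lemma}\label{lem:periods}
There is a $\GQp$-stable subspace $U\subset\Bp\otimes E$, isomorphic to $V$,
such that every $f\in U$ satisfies
\[
 \varphi f=\alpha f\qquad\text{and}\qquad P_rf\in\cR^++(1-\alpha\varphi)\cR .
\]
\end{lemma}

\begin{proof}
We have $D_{\mathrm{cris}}(V^*)=\Hom_{E[\GQp]}(V,\Bcris\otimes E)$. This space
equals its $\Fil^0$, and $\varphi$ is bijective on it, so by (F1) its elements
take values in $\Bp\otimes E$. The map $\varphi e-\beta e$ is nonzero, hence
injective; let $U$ be its image. As $e\in\Fil^{r+1}$, each $f\in U$ has the form
$\varphi F-\beta F$ with $F\in\xi^{r+1}\cR^+$ and
$(\varphi-\alpha)(\varphi-\beta)F=0$. In particular $\varphi f=\alpha f$.

From the series for $P_r$ we see that
$p^{r+1}P_r(z^p)-P_r(z)=\sum_\zeta P_r(\zeta z)$, where $\zeta$ runs over the
primitive $p$th roots of unity. So this rational function lies in
$\Phi^{-r-1}\Q[z]$. Applying $\varphi^{-1}$ gives
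$\alpha\beta P_r-\varphi^{-1}(P_r)\in\xi^{-r-1}\cR^+$. Therefore
\[
 (\alpha\varphi-1)\bigl(\varphi^{-1}(P_r)F\bigr)
 \equiv\alpha P_r\varphi(F)-\alpha\beta P_rF=\alpha P_rf\pmod{\cR^+}.\qedhere
\]
\end{proof}

\begin{defn}
Let $\cA$ be the $E$-vector space of those $A\in\cR$ for which
$AU\subset\cR^++(1-\alpha\varphi)\cR$.
\end{defn}

For $f\in U$ we have $(A-\alpha^2\varphi A)f=(1-\alpha\varphi)(Af)$. Thus
\begin{equation}\label{eq:A}
 P_r\in\cA,\qquad\text{and}\qquad
 \varphi(A)\equiv\alpha^{-2}A\pmod{\cA}\quad\text{for all }A\in\cR .
\end{equation}

\begin{lemma}\label{lem:sum}
If $A\in\cA$, $f\in U$ and $q\in\Q_{>0}$, then
$\sum_{n\in\Z}\bigl(\alpha^n\varphi^n(Af)\bigr)_{-q}=0$.
\end{lemma}

\begin{proof}
For $u\in\cR$ and small $s$, the coefficient
$(\alpha^n\varphi^nu)_{-q}=\alpha^n\sigma^n(u_{-q/p^n})$ has valuation at least
$nv(\alpha)+w_s(u)+sq/p^n$, which tends to infinity as $n\to\pm\infty$. So
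$u\mapsto\sum_n(\alpha^n\varphi^nu)_{-q}$ is a well-defined linear map. It
kills $\cR^+$, and on $(1-\alpha\varphi)\cR$ the sum telescopes.
\end{proof}

\section{Computations with leading terms}\label{sec:leading}

For $f\in U$, the equation $\varphi f=\alpha f$ says that
$\sigma(f_y)=\alpha f_{py}$. So $f$ is determined by its coefficients with
$y<c$, and $f\mapsto\min_{y<c}v(f_y)$ defines a norm on $U$. Let $L$ be its
unit ball. By Lemma~\ref{lem:embed}, $L$ is a $\GQp$-stable lattice and $x$
induces an equivariant injection
\begin{equation}\label{eq:inj}
 L/\m L\hookrightarrow(\cO^\flat/\varpi^c)\otimes\F .
\end{equation}
Take any $f\in L\setminus\m L$, and write $x=x(f)$ and $y=\ord x$. Since
$\alpha f_{py}=\sigma(f_y)$ is nonzero modulo $\m$, the coefficient $f_{py}$ is
not integral. Hence
\[
 c/p\le y<c .
\]

\begin{lemma}\label{lem:five}
Suppose that $A\in X^{-c-1}\Lambda$, $B\in X^{-c-p}\Lambda$ and
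$A+\alpha B\in\cA$. Then the series
\begin{equation}\label{eq:five}
 \overline{A}\,x+\varphi(\overline{A})\varphi^2(x)
 +\varphi^{-1}(\overline{B}\,x)+\overline{B}\,\varphi(x)
 +\varphi(\overline{B})\varphi^3(x)
\end{equation}
has order at least $-1$.
\end{lemma}

\begin{proof}
Because $p/\alpha\in\m$, the definition of $\Lambda$ lets us write
$A+\alpha B=\sum_{i\ge0}\alpha^iA_i$ with $A_i\in X^{-c-1-i(p-1)}S$, where
$\overline{A_0}=\overline{A}$, $\overline{A_1}=\overline{B}$ and
$\overline{A_i}=0$ for $i\ge2$. The sum converges for $w_s$ when $s$ is small.
Let $q>1$. Since $\varphi f=\alpha f$, Lemma~\ref{lem:sum} reads
\[
 \sum_{n\in\Z}\ \sum_{i\ge0}\bigl(\varphi^n(A_i)\varphi^{2n+i}(f)\bigr)_{-q}=0 .
\]
The terms of $f$ of exponent at least $c$ contribute to
$\varphi^n(A_i)\varphi^{2n+i}(f)$ only in exponents at least
$p^{2n+i}c-p^n(c+1+i(p-1))$, and this is at least $-1$ by
Lemma~\ref{lem:ineq}. So we may discard them. What remains is integral, and
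reduces modulo $\m$ to
\[
 \sum_{n\in\Z}\bigl(\varphi^n(\overline{A})\varphi^{2n}(x)
 +\varphi^n(\overline{B})\varphi^{2n+1}(x)\bigr)_{-q}=0 .
\]
The two products have orders at least $p^n(p^ny-c-1)$ and
$p^n(p^{n+1}y-c-p)$. As $y\ge c/p$, both bounds are nonnegative for $n\ge2$.
As $c\le p-1$, the first exceeds $-1$ for $n\le-1$, and the second does so for
$n\le-2$. The products left over are those in \eqref{eq:five}.
\end{proof}

\begin{lemma}\label{lem:read}
Let $A$ and $B$ be as in Lemma~\ref{lem:five}.
\begin{enumerate}
\item If $\ord\overline{A}=-c-1$ and $\overline{B}=0$, then
$\Vbar_{k,a}\cong\ind(\omega_2^{c+1})$.
\item If $c=1$, $A=-\lambda P_1$ with $\lambda\in\cO$, and $\overline{B}$ has
leading term $X^{-p-1}$, then $\omega^{-1}\otimes\Vbar_{k,a}$ is unramified and
Frobenius acts on it with trace $\overline{\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\overline{A}$ and $\overline{B}$ have coefficients in the field
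$\F$, so orders add in each product in \eqref{eq:five}.

(1) Only the first two products are present. The first has order $y-c-1<-1$,
so this must also be the order $p^2y-p(c+1)$ of the second. Thus
$y=(c+1)/(p+1)$, whatever $f$ we chose. Taking leading terms in
\eqref{eq:inj} therefore embeds $L/\m L$ in $\ell_y\otimes\F$, where $\ell_y$ is
the $\Fpbar$-line $\{\ord\ge y\}/\{\ord>y\}$ of $\C_p^\flat$. In the usual
normalisation $\varpi$ has valuation $p/(p-1)$, so $\ell_y$ is the graded piece
of valuation $p(c+1)/(p^2-1)$. By the definition of the fundamental characters,
inertia acts on it by a conjugate of $\omega_2^{c+1}$. Hence each inertial
character of $\Vbar_{k,a}$ is $\omega_2^{c+1}$ or $\omega_2^{p(c+1)}$. These
are distinct, as $2\le c+1\le p$, and Frobenius exchanges them, so both occur.
The determinant is $\omega^{k-1}=\omega^{c+1}$, and the claim follows.

(2) Here $\overline{A}=-\overline{\lambda}(X^{-2}+X^{-1})$ and $1/p\le y<1$.
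The fourth product in \eqref{eq:five} has order exactly
\[
 -1-p(1-y)=-p+(py-1),
\]
which is less than $-1$. The first and third have larger orders, at least
$-1-(1-y)$ and $-1-(1-y)/p$. The second and fifth have orders at least
$-p+p(py-1)$ and $-p+p^2(py-1)$, which are also larger unless $py=1$. So
$y=1/p$. If $\eta\in\Fpbar\otimes\F$ is the leading coefficient of $x$, then
the vanishing of the coefficient of $X^{-p}$ in \eqref{eq:five} gives
\[
 \sigma(\eta)-\overline{\lambda}\,\sigma^2(\eta)+\sigma^3(\eta)=0 .
\]
For $g\in\GQp$, the leading term of $g(\eta\varpi^{1/p})$ is
$\omega(g)g(\eta)\varpi^{1/p}$. So taking the coefficient of $X^{1/p}$ embeds
$\omega^{-1}\otimes L/\m L$ in the unramified representation
$\Fpbar\otimes\F$, on which arithmetic Frobenius acts as $\sigma$. On the image
we have $\sigma^2-\overline{\lambda}\sigma+1=0$, and the determinant
$\omega^{k-3}$ is trivial. The trace of $\sigma^{\pm1}$ is therefore
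$\overline{\lambda}$.
\end{proof}

\begin{cor}\label{cor:main}
If $c=1$, $r>1$ and $v(\tau)\ge0$, then $\omega^{-1}\otimes\Vbar_{k,a}$ is
unramified and Frobenius acts on it with trace $\overline{\tau}$. Otherwise
$\Vbar_{k,a}\cong\ind(\omega_2^{c+1})$.
\end{cor}

\begin{proof}
If $r=1$, apply Lemma~\ref{lem:read}(1) with $A=P_1$ and $B=0$. In general,
\eqref{eq:A} shows that $P_r-p^r\varphi(P_r)\in\cA$. By
Lemma~\ref{lem:taylor}, \eqref{eq:A} and \eqref{eq:Lambda},
\begin{equation}\label{eq:main}
 Q+r(r-1)(p/\alpha)^2R'\in\cA,\qquad\text{where }
 R'=\varphi^{-1}(R)\in X^{-3}\Lambda .
\end{equation}

Suppose that $c\ge2$. By Lemma~\ref{lem:Q}(1) and \eqref{eq:Lambda}, the
element \eqref{eq:main} lies in $X^{-c-1}\Lambda$ and has the same reduction as
$P_c$. This reduction has order $-c-1$, because $p\nmid c!$. So
Lemma~\ref{lem:read}(1) applies, again with $B=0$.

Suppose that $c=1$ and $r>1$. Insert Lemma~\ref{lem:Q}(2) into
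\eqref{eq:main}, replace $\varphi(P_1)$ by $\alpha^{-2}P_1$, and multiply by
$\alpha/(p(r-1))$. This gives
\begin{equation}\label{eq:exc}
 -\lambda P_1+\alpha(D_1+\rho R')\in\cA,
\end{equation}
where
\[
 \lambda=\frac{rp-\alpha^2}{\alpha p(r-1)},\qquad
 \rho=\frac{rp}{\alpha^2}=1+\lambda(r-1)\frac p\alpha .
\]
By Lemma~\ref{lem:Q}(2) and \eqref{eq:Lambda}, $D_1$ lies in $X^{-p-1}\Lambda$
and its reduction has leading term $X^{-p-1}$, whereas $R'\in X^{-p}\Lambda$.
If $\lambda\in\cO$, then $\rho\in\cO$, and Lemma~\ref{lem:read}(2) applies to
\eqref{eq:exc}. If $\lambda\notin\cO$, then $1/\lambda$ and $\rho/\lambda$ lie
in $\m$. Dividing \eqref{eq:exc} by $-\lambda$, we can then apply
Lemma~\ref{lem:read}(1) with $A=P_1$ and $B=-(D_1+\rho R')/\lambda$.

It remains to check that $\lambda-\tau\in\m$. From $a=\alpha+\beta$ we get
\[
 \lambda-\tau=\frac{\beta}{p(r-1)}\Bigl(1+\frac{rp}{a\alpha}\Bigr).
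\]
Here $v(\beta)>r$ and $v(p(r-1))\le r-1$, and the last factor has valuation
greater than $-1$.
\end{proof}

This proves Theorem~\ref{thm:main}: we have $t=c+1$ unless $c=p-1$, and in that
case $t=1$ and $\ind(\omega_2^p)\cong\ind(\omega_2)$.

\end{document}
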